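\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, indentfirst}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\td}{\widetilde}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\L}{\Lambda}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A Short Proof of Modular Invariance of Characters at Subprincipal Admissible Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the modular transformation formula for the normalized characters of subprincipal admissible modules over an affine Lie algebra, and hence of the $SL_2(\Z)$-invariance of their span. It consists of one Poisson summation and the remark that the resulting coefficients change sign under integral reflections.
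\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $\ol{\g}$ be a simple complex Lie algebra of rank $\ell$ and lacety $r^\vee$, and let $\g$ be its non-twisted affinization. A real coroot $\gamma$ of $\g$ is \textit{integral} for a weight $\L$ if $(\L+\rho\mid\gamma)\in\Z$. Following \cite{KW88}, one calls $\L$ \textit{admissible} if the $\Q$-span of its integral coroots contains all real coroots, and
\begin{equation}\label{dom}
(\L+\rho\mid\gamma)>0\quad\text{for every positive integral coroot $\gamma$.}
\end{equation}
For such $\L$, by \cite[Theorem 1]{KW88}, the irreducible highest weight module $L(\L)$ has the character
\begin{equation}\label{char}
\mathrm{ch}\,L(\L)=\frac{\sum_{w\in W^\L}\eps(w)e^{w(\L+\rho)}}{\sum_{w\in W}\eps(w)e^{w\rho}}.
\end{equation}
Here $W$ is the Weyl group, $\eps$ is its sign character, and $W^\L$ is generated by the reflections in the integral coroots.

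Throughout the paper we fix a level $k$ with
\[
\kappa:=k+h^\vee=\frac pu,\qquad p,u\in\Z_{>0},\quad\gcd(p,u)=1,
\]
of one of the following two kinds, and attach to it a root $\vartheta$ and a lattice $M$:
\begin{center}
\begin{tabular}{lllll}
(principal $k$) & $\gcd(u,r^\vee)=1$, & $p\geq h^\vee$; & $\vartheta=\theta$, & $M=\ol{Q}^\vee$;\\[2pt]
(subprincipal $k$) & $r^\vee>1$ divides $u$, & $p\geq h$; & $\vartheta=\theta_s$, & $M=\ol{Q}$.
\end{tabular}
\end{center}
As usual, $h$ and $h^\vee$ are the Coxeter and dual Coxeter numbers, $\theta$ and $\theta_s$ are the highest root and the highest short root, and $\ol{Q}$ and $\ol{Q}^\vee$ are the root and coroot lattices of $\ol{\g}$. Let $P_+^k$ be the set of admissible weights of level $k$, taken modulo $\C\delta$, whose set of simple integral coroots is isometric to
\[
S_{(u)}=\{uK-\vartheta^\vee,\alpha_1^\vee,\dots,\alpha_\ell^\vee\}.
\]
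These are the \textit{principal} (resp. \textit{subprincipal}) \textit{admissible weights}.

The normalized characters of the $L(\L)$, $\L\in P_+^k$, span an $SL_2(\Z)$-invariant space, and their transformation matrix is explicit. This is due to Kac and Peterson \cite{KP84} for $u=1$, and to Kac and Wakimoto \cite[Theorem 3.6]{KW89} for all principal $k$. For subprincipal $k$ it is the main result, Theorem 5.1, of \cite{KW25}. This case was treated earlier, under the name coprincipal, by Arakawa and van Ekeren \cite[Section 4]{AE19}. With the elliptic variable restricted to a line, the invariance also follows from the general theory of conformal blocks in \cite{AEL26}.

The proofs in \cite{KW89}, \cite{AE19} and \cite{KW25} have a common plan. One rescales the coordinates, expresses the numerator of \eqref{char} through theta functions, transforms these, and reassembles the result into numerators by means of the parametrization of $P_+^k$. The labor is in the last step. In \cite{KW25} the labels of the theta functions are decomposed using $\gcd(p,u)=1$ and enumerated by triples. The singular triples are then shown to contribute nothing, and the regular ones are matched with admissible weights.

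Here we replace that step by a symmetry. Poisson summation writes the transformed numerator as a single series $\sum_\mu c(\mu)E_\mu$ of exponentials over a lattice. The coefficient $c(\mu)$ is a product of two factors, one periodic under $\ol{Q}$ and the other anti-invariant under $W$. A reflection that is integral for $\mu$ lies in $W$ and moves $\mu$ by an element of $\ol{Q}$, so it changes the sign of $c(\mu)$ (Lemma \ref{sign}). Hence the series is a combination of alternating sums over orbits of integral Weyl groups, that is, of numerators, and the matrix entries are values of $c$. This gives the main Theorem \ref{main}. No labels are enumerated, no twisted algebra or change of coordinates is needed, and the argument is the same for both kinds of level.

For $u=1$ all integral Weyl groups that occur equal $W$, and this is the classical argument with anti-invariant theta functions \cite{L76}, \cite{KP84}. Our point is that it still works when the group varies with $\mu$. The vanishing of $c(\mu)$ at singular $\mu$, a special case of Lemma \ref{sign}, is essentially \cite[Lemma 5.3]{KW25}.

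Apart from \eqref{char}, which serves only to pass from numerators to characters, we use just Poisson summation and textbook facts on root systems and affine Weyl groups, for which see \cite{B68} and \cite{K90}. The overall constant printed in \cite[Theorem 5.1]{KW25} needs a correction. This is explained in the last section, which is not part of the proof.

\section{Recollection on real coroots and affine Weyl groups}

Let $\ol{\h}$, $\ol{\Delta}$ and $\ol{W}$ be the Cartan subalgebra, the root system and the Weyl group of $\ol{\g}$. The invariant form is normalized by $(\theta\mid\theta)=2$, and $V$ denotes the Euclidean space spanned by $\ol{\Delta}$. For $\alpha\in\ol{\Delta}$ we have $\alpha^\vee=r_\alpha\alpha$ with $r_\alpha\in\{1,r^\vee\}$; put $r_i=r_{\alpha_i}$. In terms of the simple roots $\alpha_i$ and the fundamental weights $\ol{\L}_i$,
\begin{equation}\label{lattices}
\ol{Q}=\bigoplus_i\Z\alpha_i,\quad \ol{Q}^\vee=\bigoplus_i r_i\Z\alpha_i,\quad
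\ol{P}=\bigoplus_i\Z\ol{\L}_i,\quad \ol{P}^\vee=\bigoplus_i r_i\Z\ol{\L}_i.
\end{equation}
The lattice $\ol{P}$ is dual to $\ol{Q}^\vee$, and $\ol{P}^\vee$ is dual to $\ol{Q}$.

The Cartan subalgebra of $\g$, identified with its dual, is $\h=\C\L_0\oplus\ol{\h}\oplus\C\delta$. Here $\L_0$ and $\delta=K$ are isotropic and orthogonal to $\ol{\h}$, and $(\L_0\mid\delta)=1$. The component of a vector in $\ol{\h}$ is called its \textit{finite part}, and $\rho=h^\vee\L_0+\ol{\rho}$. The operators
\[
t_\beta(\xi)=\xi+(\xi\mid\delta)\beta-\left((\xi\mid\beta)+\tfrac12|\beta|^2(\xi\mid\delta)\right)\delta,\qquad\beta\in\ol{P}^\vee,
\]
together with $\ol{W}$ generate the group $\td{W}=\ol{W}\ltimes t_{\ol{P}^\vee}\supset W$, which preserves the form and permutes the real coroots.

For $x\in V$ let
\[
\wh{x}=\kappa\L_0+x-\frac{|x|^2}{2\kappa}\delta
\]
be the isotropic weight of level $\kappa$ with finite part $x$. An element $y=t_\beta\ol{y}$ of $\td{W}$ sends $\wh{x}$ to $\wh{y*x}$, where
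\[
y*x=\ol{y}x+\kappa\beta.
\]
The real root $\alpha+n\delta$ ($\alpha\in\ol{\Delta}$, $n\in\Z$) has the coroot $\gamma=\alpha^\vee+nr_\alpha K$. We view $\gamma$ as the affine function
\[
\gamma(x)=(\wh{x}\mid\gamma)=(x\mid\alpha^\vee)+nr_\alpha\kappa
\]
on $V$, so that $(y\gamma)(y*x)=\gamma(x)$. The reflection in $\gamma$ is given by
\begin{equation}\label{reflhat}
s_\gamma\wh{x}=\wh{x}-\gamma(x)(\alpha+n\delta),
\end{equation}
and its action on $V$ can be written in two ways:
\begin{equation}\label{refl}
s_\gamma*x\;=\;x-\gamma(x)\alpha\;=\;s_\alpha x-\kappa n\alpha^\vee.
\end{equation}

Let $R(x)$ be the set of real coroots $\gamma$ with $\gamma(x)\in\Z$, and let $W(x)$ be the group generated by their reflections. The \textit{alcoves} of $R(x)$ are the connected components of the complement in $V$ of the hyperplanes $\gamma=0$, $\gamma\in R(x)$. We call $x$ \textit{regular} if no real coroot vanishes at $x$. Since $R(x)$ depends only on $x$ modulo $\ol{P}$, the first expression in \eqref{refl} and induction on the number of reflections give
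\begin{equation}\label{orbit}
w*x\in x+\ol{Q}\quad\text{and}\quad R(w*x)=R(x)\qquad\text{for $w\in W(x)$.}
\end{equation}

For an integer $m$ we have $m\kappa\in\Z$ if and only if $u\mid m$. So for all $v\in\ol{P}$ the set $R(v)$ equals
\[
R_{(u)}=\{\alpha^\vee+mK\mid\alpha\in\ol{\Delta},\ m\in r_\alpha\Z\cap u\Z\}.
\]
Its hyperplanes are $(x\mid\alpha)\in p\Z$ for principal $k$, and $(x\mid\alpha^\vee)\in p\Z$ for subprincipal $k$. This is the standard affine arrangement of $\ol{\Delta}$ (resp. of $\ol{\Delta}^\vee$, whose highest root is $\theta_s^\vee$), dilated by $p$. Therefore \cite[Ch.~VI, \S2]{B68} the set $S_{(u)}$ is a base of $R_{(u)}$, the simplex
\[
C=\{x\in V\mid\gamma(x)>0\text{ for all }\gamma\in S_{(u)}\}
\]
is an alcove, and the reflections generate the group $W_{(u)}=\ol{W}\ltimes t_{uM}$, which permutes the alcoves simply transitively. Its translations act on $V$ by the lattice $\kappa uM=pM$.

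\section{Admissible weights as lattice points}

Consider the lattice
\[
X=\ol{P}+\kappa\ol{P}^\vee=\td{W}*\ol{P}.
\]
By \eqref{lattices}, its dual is
\begin{equation}\label{dual}
X^*=\ol{Q}^\vee\cap\kappa^{-1}\ol{Q}=\bigoplus_i(r_i\Z\cap u\Z)\alpha_i=uM.
\end{equation}
Let $X_+$ consist of the $\lambda\in X$ such that $\gamma(\lambda)>0$ for all positive $\gamma\in R(\lambda)$; this is condition \eqref{dom}. Let $\Phi_{(u)}$ consist of the $y\in\td{W}$ such that all coroots in $yS_{(u)}$ are positive.

Part (a) of the next lemma is what the argument needs. Parts (b) and (c) recover the known parametrization of $P_+^k$ (\cite[Theorem 2.1]{KW89}, \cite[Theorem 2.1]{KW25}), in terms of which the main theorem is stated. As in \cite[Section 2]{KW25}, positivity of coroots is tested at a single point.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(a)] The map $(\lambda,w)\mapsto w*\lambda$, where $\lambda\in X_+$ and $w\in W(\lambda)$, is a bijection onto the set of regular points of $X$.
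\item[(b)] $X_+=\{y*v\mid y\in\Phi_{(u)},\ v\in\ol{P}\cap C\}$, and this set is finite.
\item[(c)] Sending $\L$ to the finite part $\lambda$ of $\L+\rho$ gives a bijection $P_+^k\to X_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_0=\kappa\ol{\rho}/h^\vee$. Then $\gamma(x_0)=\kappa(\rho\mid\gamma)/h^\vee$ is positive exactly when $\gamma$ is positive. Hence a point $\lambda\in X$ lies in $X_+$ if and only if $\lambda$ and $x_0$ are in the same alcove of $R(\lambda)$, and $y\in\Phi_{(u)}$ if and only if $x_0\in y*C$. Also, if $\mu=y*v$ with $y\in\td{W}$ and $v\in\ol{P}$, then
\begin{equation}\label{conj}
R(\mu)=yR_{(u)},\qquad W(\mu)=yW_{(u)}y^{-1}.
\end{equation}
So the alcoves of $R(\mu)$ are the sets $yw*C$, $w\in W_{(u)}$, and $W(\mu)$ permutes them simply transitively.

(a) By \eqref{orbit}, $w*\lambda$ is a regular point of $X$ with the same integral coroots as $\lambda$. Conversely, let $\mu\in X$ be regular. By \eqref{orbit} again, its preimages correspond to the $w\in W(\mu)$ for which $w^{-1}*\mu$ lies in the alcove of $R(\mu)$ containing $x_0$. There is exactly one such $w$.

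(b) If $\lambda=y*v$ with $y\in\Phi_{(u)}$ and $v\in\ol{P}\cap C$, then $y*C$ is an alcove of $R(\lambda)$ containing $\lambda$ and $x_0$. Conversely, let $\lambda=y_1*v_1\in X_+$, where $v_1\in\ol{P}$. The alcove containing $\lambda$ and $x_0$ is $y*C$ with $y=y_1w$, $w\in W_{(u)}$. Then $y\in\Phi_{(u)}$ and $y^{-1}*\lambda=w^{-1}*v_1\in\ol{P}\cap C$. Finiteness follows from $|\lambda-x_0|\leq\operatorname{diam}C$.

(c) Let $\lambda=y*v$ be as in (b). The weight $\wh{\lambda}-\rho$ satisfies \eqref{dom}, and its integral coroots $yR_{(u)}$ have the base $yS_{(u)}$ of $\ell+1$ linearly independent positive coroots. So it lies in $P_+^k$. Conversely, let $\L\in P_+^k$. The finite parts of its integral coroots form a subset of $\ol{\Delta}^\vee$ that is stable under its own reflections and contains $\ell$ vectors with the same scalar products as the $\alpha_i^\vee$. This subset contains an isometric copy of $\ol{\Delta}^\vee$, hence equals $\ol{\Delta}^\vee$. In particular $(\lambda\mid\alpha_i^\vee)\in\Z+\kappa r_i\Z$ for all $i$. Thus $\lambda\in X$ by \eqref{lattices}, and $\lambda\in X_+$ by \eqref{dom}.
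\end{proof}

Thus every $\L\in P_+^k$ has a \textit{presentation}
\begin{equation}\label{pres}
\L+\rho\equiv y\left(\tfrac pu\L_0+v\right)\ \mathrm{mod}\ \C\delta,\qquad y=t_\beta\ol{y}\in\Phi_{(u)},\quad v\in\ol{P}\cap C.
\end{equation}

\section{Normalized characters and theta forms}

We write points of $\h$ as $2\pi i(-\tau\L_0+z+t\delta)$, where $z\in\ol{\h}$, $t\in\C$, and we assume $\operatorname{Im}\tau>0$. The standard action of $SL_2(\Z)$ on this domain is generated by $\tau\mapsto\tau+1$ and
\[
\sigma(\tau,z,t)=\left(-\frac1\tau,\ \frac z\tau,\ t-\frac{(z\mid z)}{2\tau}\right).
\]
Powers of $-i\tau$ are taken with the principal branch. Put $\e(s)=e^{2\pi is}$ and $q=e^{-\delta}=\e(\tau)$. For $x\in V$ let
\[
E_x=e^{\wh{x}}=\e\left(\kappa t+(x\mid z)+\frac{\tau|x|^2}{2\kappa}\right),\qquad
\Theta_x=\sum_{\eta\in pM}E_{x+\eta}.
\]
As a function of $x$, $E_x$ is a Gaussian, so all series below converge absolutely.

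Let $\L\in P_+^k$, let $\lambda$ be the finite part of $\L+\rho$, and put $m_\L=|\L+\rho|^2/2\kappa$. Since $\L+\rho-m_\L\delta=\wh{\lambda}$, the normalized numerator of \eqref{char} is
\begin{equation}\label{num}
A_{\L+\rho}:=q^{m_\L}\sum_{w\in W^\L}\eps(w)e^{w(\L+\rho)}=\sum_{w\in W(\lambda)}\eps(w)E_{w*\lambda}.
\end{equation}
The \textit{normalized character} is the meromorphic function $\chi_\L=A_{\L+\rho}/A_\rho$, where $A_\rho$ is the numerator of the weight $0$ of level $0$. By \eqref{char}, it is $\mathrm{ch}\,L(\L)$ multiplied by $q^{m_\L-|\rho|^2/2h^\vee}$.

Given a presentation \eqref{pres}, formula \eqref{conj} turns \eqref{num} into $\sum_{w\in W_{(u)}}\eps(w)E_{yw*v}$. Replacing $w$ by $\ol{y}^{-1}w$, we get
\begin{equation}\label{numtheta}
A_{\L+\rho}=\eps(\ol{y})\sum_{w\in\ol{W}}\eps(w)\,\Theta_{wv+\kappa\beta}.
\end{equation}

The next lemma is the classical theta inversion formula, except that we do not group its right-hand side into theta functions.

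\begin{lemma}\label{poisson}
Let $N=|M^*/puM|$. For every $x\in V$,
\[
\Theta_x\circ\sigma=(-i\tau)^{\ell/2}N^{-1/2}\sum_{\mu\in X}\e\bigl(-(x\mid\mu)/\kappa\bigr)E_\mu.
\]
\end{lemma}

\begin{proof}
The Gaussian integral gives
\begin{align*}
\int_V\e\bigl(-(x\mid\mu)/\kappa\bigr)E_\mu\,d\mu
&=\kappa^{\ell/2}(-i\tau)^{-\ell/2}\,\e\left(\kappa t-\frac{(x-\kappa z\mid x-\kappa z)}{2\kappa\tau}\right)\\
&=\kappa^{\ell/2}(-i\tau)^{-\ell/2}\,E_x\circ\sigma.
\end{align*}
By \eqref{dual}, $\kappa X^*=pM$. So, by Poisson summation, the sum of the integrand over $X$ is $\operatorname{vol}(V/X)^{-1}\kappa^{\ell/2}(-i\tau)^{-\ell/2}\,\Theta_x\circ\sigma$. Finally, $\kappa^\ell\operatorname{vol}(V/X)^{-2}=|X/\kappa X^*|=|u^{-1}M^*/pM|=N$.
\end{proof}

\section{Modular transformation of admissible characters}

\begin{theorem}\label{main}
Let $k=\frac pu-h^\vee$ be a subprincipal or principal admissible level, and let $\L\in P_+^k$. Then
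\[
A_{\L+\rho}\left(-\frac1\tau,\frac z\tau,t-\frac{(z\mid z)}{2\tau}\right)
=(-i\tau)^{\ell/2}\sum_{\L'\in P_+^k}a(\L,\L')\,A_{\L'+\rho}(\tau,z,t).
\]
Here, for any presentations $(t_\beta\ol{y},v)$ of $\L$ and $(t_{\beta'}\ol{y}',v')$ of $\L'$ as in \eqref{pres},
\begin{align*}
a(\L,\L')={}&|M^*/puM|^{-1/2}\,\eps(\ol{y}\,\ol{y}')\,
e^{-2\pi i\left(\frac pu(\beta\mid\beta')+(v\mid\beta')+(v'\mid\beta)\right)}\\
&\times\sum_{w\in\ol{W}}\eps(w)\,e^{-\frac{2\pi iu}{p}(v\mid wv')}.
\end{align*}
For subprincipal $k$ one has $M^*/puM=\ol{P}^\vee/pu\ol{Q}$.
\end{theorem}

The proof rests on the following observation.

\begin{lemma}\label{sign}
Given $v\in\ol{P}$ and $\beta\in\ol{P}^\vee$, define functions of $\mu\in V$ by
\[
D(\mu)=\sum_{w\in\ol{W}}\eps(w)\,\e\bigl(-(wv\mid\mu)/\kappa\bigr),\qquad
c(\mu)=\e\bigl(-(\beta\mid\mu)\bigr)D(\mu).
\]
Then $c(w*\mu)=\eps(w)c(\mu)$ for all $w\in W(\mu)$. In particular, $c(\mu)=0$ unless $\mu$ is regular.
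\end{lemma}

\begin{proof}
By \eqref{orbit} we may assume that $w=s_\gamma$ with $\gamma\in R(\mu)$. The first expression in \eqref{refl} gives $s_\gamma*\mu\in\mu+\ol{Q}$, so the factor $\e(-(\beta\mid\mu))$ is unchanged. The second gives $s_\gamma*\mu\in s_\alpha\mu+\kappa\ol{Q}^\vee$, so $D(s_\gamma*\mu)=D(s_\alpha\mu)=-D(\mu)$. For the last claim, if $\gamma(\mu)=0$, then $s_\gamma$ lies in $W(\mu)$ and fixes $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying Lemma \ref{poisson} to each term of \eqref{numtheta}, we obtain
\[
A_{\L+\rho}\circ\sigma=(-i\tau)^{\ell/2}N^{-1/2}\eps(\ol{y})\sum_{\mu\in X}c(\mu)E_\mu.
\]
By Lemma \ref{sign}, Lemma \ref{weights}(a),(c) and \eqref{num},
\[
\sum_{\mu\in X}c(\mu)E_\mu
=\sum_{\lambda'\in X_+}c(\lambda')\sum_{w\in W(\lambda')}\eps(w)E_{w*\lambda'}
=\sum_{\L'\in P_+^k}c(\lambda')A_{\L'+\rho}.
\]
This is the required formula, with $a(\L,\L')=N^{-1/2}\eps(\ol{y})c(\lambda')$.

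It remains to substitute $\lambda'=\ol{y}'v'+\kappa\beta'$. The group $\ol{W}$ acts trivially on $\ol{P}/\ol{Q}$, so $(\beta\mid\ol{y}'v')\equiv(\beta\mid v')$ and $(wv\mid\beta')\equiv(v\mid\beta')$ modulo $\Z$. Hence
\[
c(\lambda')=\e\bigl(-\kappa(\beta\mid\beta')-(v'\mid\beta)-(v\mid\beta')\bigr)\,D(\ol{y}'v').
\]
Finally, $D(\ol{y}'v')=\eps(\ol{y}')D(v')$, and $D(v')$ is the sum over $\ol{W}$ in the statement, with $w$ replaced by $w^{-1}$.
\end{proof}

\begin{corollary}
The span of the normalized characters $\chi_\L$, $\L\in P_+^k$, is $SL_2(\Z)$-invariant. Explicitly,
\begin{align*}
\chi_\L\circ\sigma&=i^{|\ol{\Delta}_+|}\sum_{\L'\in P_+^k}a(\L,\L')\chi_{\L'},\\
\chi_\L(\tau+1,z,t)&=\e\left(\frac{|\lambda|^2}{2\kappa}-\frac{|\ol{\rho}|^2}{2h^\vee}\right)\chi_\L(\tau,z,t).
\end{align*}
\end{corollary}

\begin{proof}
Comparing the coefficients of $\delta$ in \eqref{reflhat}, and using \eqref{orbit}, we see that $|x|^2/2\kappa$ is constant modulo $\Z$ on $W(\lambda)*\lambda$. So $\tau\mapsto\tau+1$ multiplies \eqref{num} by $\e(|\lambda|^2/2\kappa)$. Applied to $A_{\L+\rho}$ and to $A_\rho$, this gives the second formula.

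Now take the principal level $0$, where $p=h^\vee$ and $u=1$. Here $X=\ol{P}$, so $P_+^0$ consists of the dominant integral weights of level $0$, that is, $P_+^0=\{0\}$. Theorem \ref{main} gives $A_\rho\circ\sigma=b\,(-i\tau)^{\ell/2}A_\rho$, where, by the Weyl denominator identity for $\ol{\g}$, the constant $b$ is a positive multiple of
\[
\prod_{\alpha\in\ol{\Delta}_+}\left(-2i\sin\frac{\pi(\ol{\rho}\mid\alpha)}{h^\vee}\right).
\]
The sines are positive, as $0<(\ol{\rho}\mid\alpha)<h^\vee$. Since $\sigma^4=1$ and $(-i\tau)^{\ell/2}(i/\tau)^{\ell/2}=1$, we have $b^4=1$. Hence $b=(-i)^{|\ol{\Delta}_+|}$, and the first formula follows from Theorem \ref{main} by division.
\end{proof}

\section{The normalizing constant}

Let $k$ be subprincipal. In \cite[Theorem 5.1]{KW25} the sum runs over all presentations $(y',v')$, whereas in Theorem \ref{main} each weight occurs once. The following count relates the two forms.

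\begin{lemma}
Every $\L\in P_+^k$ has exactly $|\ol{P}/\ol{Q}|$ presentations.
\end{lemma}

\begin{proof}
Fix a presentation $(y,v)$. All presentations are the pairs $(yg^{-1},g*v)$ with $g\in\td{W}$ and $g*v\in\ol{P}\cap C$. Indeed, for such $g$ the set $yg^{-1}*C$ is the alcove of $R(\lambda)$ containing $\lambda$, hence $x_0$, so that $yg^{-1}\in\Phi_{(u)}$. By \eqref{lattices}, $\ol{P}^\vee\cap\kappa^{-1}\ol{P}=u\ol{P}$. So $g*v\in\ol{P}$ if and only if $g\in\ol{W}\ltimes t_{u\ol{P}}$. This group consists of $|\ol{P}/\ol{Q}|$ cosets $W_{(u)}g$. As $g*v$ is regular, each coset has exactly one element taking $v$ into $C$.
\end{proof}

Thus Theorem \ref{main} also holds with the sum taken over all $y'\in\Phi_{(u)}$ and $v'\in\ol{P}\cap C$, provided that $|\ol{P}^\vee/pu\ol{Q}|^{-1/2}$ is replaced by
\[
\frac{|\ol{P}^\vee/pu\ol{Q}|^{-1/2}}{|\ol{P}/\ol{Q}|}
=\frac{(r^\vee)^{\ell/2}}{|\ol{P}/\ol{Q}|}\cdot(up)^{-\ell/2}\,|\ol{P}^\vee/r^\vee\ol{Q}|^{-1/2}.
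\]
This is the formula of \cite[Theorem 5.1]{KW25}, term by term, except that the overall factor $(r^\vee)^{\ell/2}/|\ol{P}/\ol{Q}|$ is missing there. The factor equals $1$ only in type $B_2=C_2$. The following example confirms independently that it is needed.

\begin{example}
Let $\ol{\g}$ be of type $G_2$, and let $p=7$, $u=3$. Then $\ol{P}=\ol{Q}$ and $\ol{P}\cap C=\{\ol{\rho}\}$. Each coset $yW_{(u)}$ meets $\Phi_{(u)}$ once, so there are $|\ol{P}^\vee/3\ol{Q}|=3$ weights. The numbers $3(\ol{\rho}\mid\alpha)$, $\alpha\in\ol{\Delta}_+$, are $1,3,4,5,6,9$, so the sum over $\ol{W}$ has absolute value $\prod_{j=1}^6 2\sin(\pi j/7)=7$. Since $N=147$, all entries of our $3\times3$ matrix have absolute value $1/\sqrt3$. Without the above factor, which here equals $3$, they would have absolute value $1/(3\sqrt3)$. All eigenvalues would then have absolute value less than $1$, contradicting $\sigma^4=1$.
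\end{example}

\end{document}
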